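\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}
\title{Quantum Statistical Mechanics of Nonrelativistic Membranes:\\
Exact Ground State and Crumpling Transition to Four Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The crumpling of a $D$-dimensional fluid membrane by quantum fluctuations,
so far known to one loop, is analyzed to four loops in an expansion around
$D=0$. At zero tension, the ground state is the exponential of minus a multiple of the
area, and the imaginary-time evolution is that of a relaxing classical
interface. This structure is preserved to all orders and is stable at the
transition. The dynamic exponent is obtained in closed form through order
$D^4$, two orders beyond what is known for the interface itself. The
critical behavior of the rigidity, mass density, tension, and Hausdorff
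dimension follows from exact scaling relations.
\end{abstract}

\section{Introduction}

A surface that remains fluid at absolute zero, such as a helium interface
covered by a $^3$He film, is roughened by zero-point motion alone
\cite{Foltin}. If its tension is negligible, only curvature stiffness keeps
it flat. One would like to know when this fails, and what kind of transition
results.

The effect of thermal fluctuations is well understood. In the
Canham-Helfrich model \cite{CH}, they reduce the bending rigidity $\kappa$
of a two-dimensional membrane of size $L$ to \cite{PL}
\begin{equation}\label{thermal}
\kappa(L)=\kappa-\frac{3k_{\rm B}T}{4\pi}\ln(\Lambda L),
\end{equation}
with $\Lambda$ a wavenumber cutoff, so that a large membrane is crumpled.
Borelli, Kleinert, and Schakel \cite{BKS} added a kinetic energy to the
model. At one loop they found a flat ground state, and a fixed point which
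they interpreted as a crumpling transition at finite temperature. Borelli and
Kleinert \cite{BK} then showed, for large embedding dimension, that this
transition disappears in an infinite membrane. What remains is a transition
at $T=0$, at a critical stiffness. Foltin \cite{Foltin} located this quantum
transition for a $D$-dimensional membrane in $D+1$ dimensions by expanding
around the lower critical dimension $D=0$. His one-loop renormalization
constants imply $1/\nu=D$ and $z=2+D$ for the correlation-length and dynamic
exponents. We know of no result at higher order.

We use the action of Ref.~\cite{BKS} in the rotationally invariant form of
Ref.~\cite{Foltin},
\begin{equation}\label{action}
S=\int{\rm d}\tau\,{\rm d}^D\sigma\sqrt g
\left(\frac{\rho}{2}v_\perp^2+r+\frac{\kappa}{2}H^2\right).
\end{equation}
Here, $\rho$ is the mass density, $v_\perp$ the normal velocity, $r$ the
tension, and $H$ the sum of the principal curvatures. The strength of quantum
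fluctuations is measured by
\begin{equation}
t=\frac{\hbar}{2\sqrt{\kappa\rho}} .
\end{equation}

In Sec.~\ref{pert}, we show that the ground state at $r=0$ is
$\exp(-A/2t)$, with $A$ the area, and that the exponents of the transition
are to all orders those of a relaxing interface. We then calculate them:
\begin{align}
\frac1\nu&=D+\frac{D^2}{2}-\frac{D^3}{4}+\frac{D^4}{2}+O(D^5),\label{nu}\\
z&=2+D-\frac{D^2}{2}+\left(\frac14-\frac\lambda2\right)D^3
+\left(\frac{\pi^2}{24}-\frac12+\frac{3\lambda}{4}-\frac{\lambda^2}{8}\right)D^4
+O(D^5),\label{z}
\end{align}
where $\lambda=\ln(4/3)$. We also show that the tension has the
renormalization group eigenvalue $z+1/\nu$, and that a Gaussian rigidity is
irrelevant for small $D$.

Several ingredients are known. The relation between quantum Hamiltonians and
reversible stochastic dynamics is standard \cite{RK}. Ho\v rava and Kluso\v n
\cite{Horava} used it to construct branes with a prescribed area-law ground
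state, and the combination $v_\perp^2+H^2$ is familiar as the large-deviation
action of a moving interface \cite{Kohn}. The static interface model is due to
Wallace and Zia \cite{WZ}, and Eq.~(\ref{nu}) reproduces its four-loop
exponent, found by Forster and Gabriunas \cite{FG}. The relaxing interface was
studied by Bausch, Dohm, Janssen, and Zia \cite{BDJZ}, who obtained $z$ through
order $D^2$. Theirs is the result still used in recent work \cite{Has}. New
here are the identification of the quantum crumpling transition with this
model, its stability and scaling relations, and the $D^3$ and $D^4$ terms of
Eq.~(\ref{z}).

\section{Perturbative Expansion}\label{pert}

\subsection{Ground state and renormalization}

We describe the surface by its height $\phi(\sigma,\tau)$ above a plane, and
write
\begin{equation}
s=(\partial_i\phi)^2,\qquad A=\int{\rm d}^D\sigma\sqrt{1+s},\qquad
G=\frac1{\sqrt g}=\frac1{\sqrt{1+s}} .
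\end{equation}
Then $v_\perp=G\dot\phi$ and $H=A'$, where a prime on a functional denotes
$\delta/\delta\phi$. We set $r=0$ until Sec.~\ref{stab}, and choose the unit
of time such that $\kappa=\rho$. The action is then a square, up to a boundary
term:
\begin{equation}\label{square}
\frac S\hbar=\frac1{4t}\int{\rm d}\tau\,{\rm d}^D\sigma\,
G^{-1}(G\dot\phi+A')^2-\frac1{2t}\int{\rm d}\tau\,\dot A .
\end{equation}
The Hamiltonian correspondingly factorizes,
\begin{equation}\label{ham}
{\cal H}=\hbar t\int{\rm d}^D\sigma\,Q^\dagger G^{-1}Q,\qquad
Q=\frac{\delta}{\delta\phi}+\frac{A'}{2t}.
\end{equation}
Terms due to operator ordering or to the measure are proportional to
$\delta^D(0)$ and its derivatives. They vanish in dimensional regularization,
which we use throughout. Since ${\cal H}\geq0$ and $Q$ annihilates
\begin{equation}\label{gs}
\Psi=\exp(-A/2t),
\end{equation}
this is the ground state for any $D$, including $D=2$.

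To regularize the infrared, we replace $A$ in Eqs.~(\ref{square})--(\ref{gs})
by $W=A+\frac12m^2\int\phi^2$. Linearizing the square with an imaginary field
$\tilde\phi$, we obtain at $T=0$ the weight $e^{-J}$, with
\begin{equation}\label{J}
J=\frac1t\int{\rm d}\tau\,{\rm d}^D\sigma
\left[\tilde\phi\,(G\dot\phi+A'+m^2\phi)-G\tilde\phi^2\right].
\end{equation}
This is the response functional of the interface of Ref.~\cite{BDJZ}, which
moves by mean curvature and thermal noise at ``temperature'' $t$.

That model is renormalizable around $D=0$ with two constants, one for $t$ and
one for the time scale \cite{WZ,BDJZ}. We recall why. The field $\phi$ is a
length, $\tau$ a length squared, and $G\tilde\phi$ transforms like $v_\perp$.
By causality, every counterterm contains $\tilde\phi$. Euclidean invariance and
power counting then leave only the three massless terms of Eq.~(\ref{J}), two
of which are tied by the fluctuation-dissipation theorem. A constant shift of
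$\phi$ changes $J$ by a term linear in $\tilde\phi$, so that $M=m^2/t$ is not
renormalized. Integrating out $\tilde\phi$ again, we conclude that the action
(\ref{action}) with $r=0$ keeps its form to all orders.

Two quantities therefore determine the flow. The first, $F$, is defined by
\begin{equation}
\int{\cal D}\phi\,e^{-W/t}=\exp\left(-\frac Ft\int{\rm d}^D\sigma\right).
\end{equation}
By Euclidean invariance, $F/t$ has the same divergences as the coefficient of
$\sqrt g$, and may serve as the renormalized $1/t$. The second, $Z$, is defined
by the inverse response function at zero wavevector,
$M-i\omega Z/t+O(\omega^2)$. The renormalized parameters are
\begin{equation}\label{ren}
\rho_{\rm R}=\rho Z,\qquad \kappa_{\rm R}=\kappa F^2/Z .
\end{equation}
Both $F$ and $Z$ are power series in
\begin{equation}
y=tI,\qquad I=\Gamma(1-D/2)\,(m^2/4\pi)^{D/2}.
\end{equation}

We introduce the scale $\mu=m/\sqrt F$, the renormalized coupling
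$u=yF^{-1-D/2}$, which is proportional to $t\mu^D/F$, and the functions
\begin{equation}
w=Dy\,\partial_y\ln F,\qquad \chi=Dy\,\partial_y\ln Z .
\end{equation}
Since ${\rm d}\ln\mu=(1-w/2)\,{\rm d}\ln m$, the flow equations are
\begin{equation}
\mu\frac{{\rm d}u}{{\rm d}\mu}=u\left(D-\frac{w}{1-w/2}\right),\qquad
\mu\frac{{\rm d}\ln Z}{{\rm d}\mu}=\frac{\chi}{1-w/2}.
\end{equation}
The trivial fixed point is infrared stable for $D>0$ and describes the flat
membrane. At the nontrivial one, $F\propto\mu^D$, and frequencies scale as
$F\mu^2/Z$. Hence
\begin{equation}\label{exps}
w(u^*)=\frac{D}{1+D/2},\qquad
\frac1\nu=\Big(1+\frac D2\Big)^2u\frac{{\rm d}w}{{\rm d}u}\bigg|_{u^*},\qquad
z=2+D-\Big(1+\frac D2\Big)\chi(u^*).
\end{equation}

\subsection{The limit $D\to0$}

In evaluating integrals we set $m=1$, write $E_k=k^2+1$, and measure each loop
in units of $I$:
\begin{equation}\label{measure}
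\int_k\psi(k^2)=\frac{\sin(\pi D/2)}{\pi}\int_0^\infty{\rm d}x\,x^{D/2-1}\psi(x).
\end{equation}
In particular, $\int_k1/E_k=1$, $\int_kk_ik_j/E_k=-\delta_{ij}/D$, and
\begin{equation}\label{master}
\int_kk^2E_k^{nD/2-1}
=-\frac{\Gamma(1-(n+1)D/2)}{(n+1)\,\Gamma(1-D/2)\,\Gamma(1-nD/2)} .
\end{equation}

Let $\psi$ have a finite limit as $D\to0$, and let it approach
$\sum_n\psi_nk^{nD}$ at large $k$, up to terms of relative order $k^{-2}$. The
individual $\psi_n$ may have poles up to $1/D^2$. Subtracting
$\psi(0)/E_k+k^2\sum_n\psi_nE_k^{nD/2-1}$ leaves a finite function that
vanishes at both ends of the integration range. Because of the prefactor in
Eq.~(\ref{measure}), its integral is $O(D)$. Thus
\begin{equation}\label{rule}
\int_k\psi=\psi(0)-\sum_n\frac{\psi_n}{n+1}
\left(1+\frac{n\pi^2D^2}{24}\right)+O(D).
\end{equation}
If $\psi$ decays at infinity, the integral tends simply to $\psi(0)$.

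This has the consequence that, to all orders in $u$,
\begin{equation}\label{lemma}
w=u+O(D),\qquad \chi=O(D).
\end{equation}
In physical terms, a zero-dimensional membrane is a particle in a harmonic
well, whose mass does not depend on the well.

To derive the first relation, note that $w=m^2\langle\phi^2\rangle/F$. Here
$\langle\phi^2\rangle$ is the momentum integral of the equal-time correlation
function. Expressed through $u$ and $\mu$, this function is finite. It decays
as $q^{-2}$ up to logarithms, and equals $1/M$ at $q=0$. At $D=0$ we therefore
have $w=t/F=u$.

For the second relation, consider the effective action $\Gamma$ for spatially
uniform fields $\phi(\tau)$ and $\tilde\phi(\tau)$, in renormalized
perturbation theory with $M$-independent counterterms. Since $M$ enters $J$
only through $M\tilde\phi\phi$, the derivative $\partial\Gamma/\partial M$ is
$\int\tilde\phi\phi$ plus a single loop, which closes the connected function
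$\langle\tilde\phi\phi\rangle$ in this background.

At $L$ loops, the integrand is built from vertex functions with fewer than $L$
loops, with two legs of momentum $\pm q$ and all others of zero momentum. It is
thus finite as $D\to0$. The background enters at least quadratically, and only
through $\tilde\phi$ and $\dot\phi$, each of which has the dimension of a
wavenumber. After the frequency integration, the background-dependent part
therefore decays at least as $q^{-2}$, up to logarithms. At $D=0$, the loop
equals its integrand at $q=0$.

Now suppose that, at $D=0$ and below $L$ loops, all vertex functions with four
or more legs vanish at zero momenta. This is true at tree level, where every
vertex contains $\partial_i\phi$. Then the integrand vanishes at $q=0$, and the
$L$-loop part of $\Gamma$ is independent of $M$. Its terms of fourth and higher
order have coefficients of negative dimension, which tend to zero as
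$M\to\infty$. They thus vanish identically, which completes the induction. The
quadratic term shows that $Z$ is independent of $M$, i.e., that $\chi=0$ at
$D=0$.

As $u^*=O(D)$, Eq.~(\ref{lemma}) shows that the $u^4$ terms of $w$ and $\chi$
contribute to the exponents only at order $D^5$. The four-loop exponents are
therefore fixed by the three-loop diagrams, including their finite parts.

\subsection{Diagrams}

We begin with $F$. The propagator is $t/E_q$, and the interaction is
$(-s^2/8+s^3/16)/t$. Wick's theorem gives
\begin{gather}
\langle s\rangle_0=-y,\qquad \langle s^2\rangle_0=\frac{D+2}{D}y^2,\qquad
\langle s^3\rangle_0=-\frac{(D+2)(D+4)}{D^2}y^3,\nonumber\\
s^2=\,:\!s^2\!:-\frac{2(D+2)}{D}\,y:\!s\!:+\langle s^2\rangle_0 .\label{wick}
\end{gather}
With $\int_qq^4/E_q^2=-(1+D/2)$, we obtain
\begin{equation}\label{F}
F=1+\frac yD-\frac{D+2}{8D}y^2
+\left[-\frac{(D+2)(D+4)}{16D^2}+\frac{(D+2)^3}{32D^2}-\frac{K[a]}{4}\right]y^3 .
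\end{equation}
The three-loop terms come from the sextic vertex, and from two quartic vertices
joined by two and by four lines. For a symmetric kernel $e(p,q)$, with
$k+p+q=0$, we have defined
\begin{equation}\label{K}
K[e]=\int_k\left[(\tr\Pi)^2+2\tr\Pi^2\right],\qquad
\Pi_{ij}(k)=\int_p\frac{e(p,q)\,p_iq_j}{E_pE_q},
\end{equation}
and $a(p,q)=p\cdot q/2$ is the kernel of $-s/2$.

For $Z$ we avoid frequency integrals by means of a variational formula, of the
kind used for transport coefficients \cite{Spohn}. Let
$\bar\phi=\int{\rm d}^D\sigma\,\phi$, and let
${\cal L}=\Psi^{-1}{\cal H}\Psi/\hbar$, so that
$\langle\Phi{\cal L}\Phi\rangle=t\langle\int G^{-1}\Phi'^2\rangle$. By the
fluctuation-dissipation theorem, $Z$ equals
$(m^4/t)\langle\bar\phi{\cal L}^{-1}\bar\phi\rangle$ per unit projected area.
Furthermore,
\begin{equation}
\langle\bar\phi{\cal L}^{-1}\bar\phi\rangle
=\max_\Phi\left[2\langle\bar\phi\Phi\rangle-\langle\Phi{\cal L}\Phi\rangle\right].
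\end{equation}
Since $\int W'=m^2\bar\phi$, an integration by parts gives
$\langle\bar\phi\Phi\rangle=(t/m^2)\langle\int\Phi'\rangle$. Rescaling $\Phi$
and completing the square, we arrive at
\begin{equation}\label{var}
Z=\langle G\rangle-Y,\qquad
Y=\min_\Phi\left\langle G^{-1}(G-\Phi')^2\right\rangle ,
\end{equation}
where $\Phi$ runs over translation-invariant functionals, and all averages are
taken in the ground state.

The first term follows from $F$. The identity $\langle\phi W'\rangle=0$ gives
$\langle G\rangle=\langle\sqrt g\rangle+m^2\langle\phi^2\rangle$.
Differentiating $F/t$ with respect to $1/t$ and $M$, we find
\begin{equation}\label{G}
\langle G\rangle=F-(1-D/2)\,y\,\partial_yF .
\end{equation}

In $Y=Y_2y^2+Y_3y^3$, the constant part of $G=1-s/2+3s^2/8$ is removed by a
term $\Phi\propto\bar\phi$. A cubic term in $\Phi$ subtracts from $a$ a kernel
$c$ that is symmetric in all three momenta $k,p,q$. Minimizing
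$2\int E_k(a-c)^2/(E_kE_pE_q)$ gives the weighted mean
\begin{equation}
c=\frac{E_k\,p\cdot q+E_p\,q\cdot k+E_q\,k\cdot p}{2(E_k+E_p+E_q)} .
\end{equation}
The remainder $b=a-c$ is orthogonal to $c$, so that
\begin{equation}\label{Y2a}
Y_2=2\int_{p,q}\frac{b^2}{E_pE_q}=\int_{p,q}\frac{b\,p\cdot q}{E_pE_q}.
\end{equation}
Writing the weighted variance as a sum of squared differences, and setting
$l=q+p/2$, we obtain
\begin{align}
Y_2&=2\int_{p,l}\frac{(p\cdot l)^2}{E_p\,(2l^2+\frac32p^2+3)}
=-\frac1D\Big(\frac34\Big)^{D/2}\int_p\frac{p^2(p^2+2)^{D/2}}{E_p}\nonumber\\
&=\frac1{2D}-\frac\lambda4+\gamma D+O(D^2).\label{Y2}
\end{align}
In the last step we used Eq.~(\ref{master}), since replacing $p^2+2$ by $E_p$
changes the integral by $O(D^2)$. The constant $\gamma$ will cancel from the
exponents.

Because $Y$ is a minimum, the correction to the optimal $\Phi$ does not enter
$Y_3$. It suffices to correct $G$, $G^{-1}$, and the weight to first order. By
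Eq.~(\ref{wick}), there are three tadpole contributions:
\begin{itemize}
\item The term $3s^2/8$ of $G$ multiplies $a$ by $1+3(D+2)y/2D$, and gives
$3(D+2)Y_2/D$.
\item The average of $G^{-1}=1+s/2$ gives $-Y_2/2$.
\item The quartic vertex multiplies $q^2$ in the propagator by
$\zeta=1+(D+2)y/2D$. Since the two-loop term scales as $\zeta^{-2-D}$, this
gives $-(D+2)^2Y_2/2D$.
\end{itemize}
There remain the contractions of the two kernels $b$ with $:\!s\!:$ from
$G^{-1}$, and with $:\!s^2\!:$ from the weight. Altogether,
\begin{equation}\label{Y3}
Y_3=\left(\frac4D+\frac12-\frac D2\right)Y_2+U+K[b],\qquad
U=4\int_p\frac{V_iV_i}{E_p},\qquad V_i=\int_q\frac{q_i\,b}{E_q}.
\end{equation}

\subsection{Integrals}

Inserting $b=a-c$, we write $V_i=p_i(\hat V-1/2D)$, with
$p_i\hat V=-\int_qq_ic/E_q$. As $c$ is bounded at large $q$, the function
$\hat V$ is finite at $D=0$. For $p\gg q,m$, the kernel $c$ is of second order
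in $q$ and $m$. This region thus contributes no constant at large $p$, where
$\hat V\to V_1p^D$.

By Eqs.~(\ref{Y2a}) and (\ref{rule}),
$Y_2=\int_pp_iV_i/E_p=1/2D-V_1/2+O(D)$. Comparison with Eq.~(\ref{Y2}) gives
$V_1=\lambda/2+O(D)$. Expanding the square in $U$, and applying
Eq.~(\ref{rule}) to $p^2\hat V^2/E_p$, we find
\begin{equation}\label{U}
U=\frac1{D^2}-\frac{4Y_2}{D}-\frac{\lambda^2}{3}+O(D).
\end{equation}

The integrals $K[a]$ and $K[b]$ can be done together. Both kernels approach
$-p^2/2$ at large $p$ and fixed $k$, so that
$\hat\Pi_{ij}=\Pi_{ij}+\delta_{ij}/2D$ is finite at $D=0$. In terms of the
finite function $\psi=(\tr\Pi)^2+2\tr\hat\Pi^2$,
\begin{equation}\label{Kpsi}
K=\int_k\psi-\frac{2N}{D},\qquad N=\int_k\tr\Pi ,
\end{equation}
where a constant integrand has been dropped. For $a$ we have $N=1/2D$, and for
$b$ we have $N=Y_2$. In both cases, Eq.~(\ref{rule}) gives
$\tr\Pi(0)=-1/2+O(D)$, and hence $\psi(0)=1/4+O(D)$.

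At large $k$, the two regions where $p$ or $q$ is of order $m$ contribute
$-k_ik_j/2Dk^2$ each, since $b\simeq a$ there. Thus
\begin{equation}
\Pi_{ij}\to k^DP_{ij}-\frac{k_ik_j}{Dk^2},
\end{equation}
where $P_{ij}$ is the massless integral at $k^2=1$. It is fixed by its trace
$P$ and its longitudinal part $P_{\rm L}$.

To find $P_{\rm L}$ we drop scaleless terms. For $b$, we also use the symmetry
$p\leftrightarrow q$, and write $x=k\cdot q$ and $\Sigma=q^2+x+1$:
\begin{align}
P_{\rm L}[a]&=\frac1{16}\int_p\frac1{p^2q^2}
=\frac{1-D}{2D}\,\frac{\Gamma(1+D/2)^2}{\Gamma(1+D)},\\
P_{\rm L}[b]&=\frac12\int_q\frac{(q^2+2x)\,x(x+1)}{q^2\Sigma}
=\frac12\int_q\frac{x(1-x)}{\Sigma}=\frac{1-D}{2D}\Big(\frac34\Big)^{D/2}.
\end{align}
Both results have the form
\begin{equation}
P_{\rm L}=\frac{1-D}{2D}\left[1-\frac{\ell D}{2}
+\left(\frac{\ell^2}{8}-\frac{\varsigma\pi^2}{24}\right)D^2+O(D^3)\right],
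\end{equation}
with $(\ell,\varsigma)=(0,1)$ for $a$, and $(\lambda,0)$ for $b$. Applied to
$\tr\Pi$, Eq.~(\ref{rule}) gives $N=-1/2+1/D-P/2+O(D)$. Since
$N=1/2D-\ell/4+O(D)$, the trace is
\begin{equation}
P=\frac1D-1+\frac\ell2+O(D).
\end{equation}

The asymptotic coefficients of $\psi$ are now, up to $O(D)$,
\begin{align}
\psi_0&=\frac1{D^2}+\frac1{2D},\\
\psi_1&=-\frac{4P_{\rm L}}{D}
=-\frac2{D^2}+\frac{2+\ell}{D}-\ell-\frac{\ell^2}{4}+\frac{\varsigma\pi^2}{12},\\
\psi_2&=P^2+2P_{\rm L}^2-\frac{2(P-P_{\rm L})^2}{1-D}\nonumber\\
&=\frac{2(2+D)}{1+D}P_{\rm L}^2
-\frac{1+D}{1-D}\left(P-\frac{2P_{\rm L}}{1+D}\right)^2\nonumber\\
&=\frac1{D^2}-\frac{5+2\ell}{2D}+\frac32+\frac\ell2-\frac{\ell^2}{2}
-\frac{\varsigma\pi^2}{12}.
\end{align}
The bracket in $\psi_2$ equals $1+\ell+O(D)$, which is why the $O(D)$ term of
$P$ is not needed. The sum $\psi_0+\psi_1+\psi_2$ is finite, as it must be.
Equations (\ref{rule}) and (\ref{Kpsi}) yield
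\begin{equation}\label{Kres}
K=-\frac{2N}{D}-\frac1{3D^2}-\frac{4+\ell}{6D}-\frac14+\frac\ell3
+\frac{7\ell^2}{24}+\frac{(1-\varsigma)\pi^2}{72}+O(D).
\end{equation}

\subsection{Critical exponents}

Inserting Eqs.~(\ref{U}) and (\ref{Kres}) in Eqs.~(\ref{F}), (\ref{G}), and
(\ref{Y3}), and omitting terms of order $D$ in the three-loop coefficients, we
obtain
\begin{align}
F&=1+\frac yD-\left(\frac1{4D}+\frac18\right)y^2
+\left(\frac1{12D^2}+\frac1{6D}+\frac3{16}\right)y^3,\\
\langle G\rangle&=1+\frac y2+\left(\frac1{4D}-\frac18-\frac D8\right)y^2
-\left(\frac1{6D^2}+\frac5{24D}+\frac18\right)y^3,\\
Y_3&=-\frac1{3D^2}-\frac{5-4\lambda}{12D}-\frac12+\frac{5\lambda}{24}
-\frac{\lambda^2}{24}+\frac{\pi^2}{72}-2\gamma .
\end{align}
It follows that
\begin{align}
\ln Z={}&\frac y2-\left[\frac1{4D}+\frac{1-\lambda}{4}
+\Big(\frac18+\gamma\Big)D\right]y^2\nonumber\\
&+\left[\frac1{6D^2}+\frac{1-\lambda}{3D}+\frac{23}{48}-\frac\lambda3
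+\frac{\lambda^2}{24}-\frac{\pi^2}{72}+2\gamma\right]y^3,\\
y={}&u+\left(\frac1D+\frac12\right)u^2
+\left(\frac1{D^2}+\frac1D+\frac18-\frac D{16}\right)u^3 .
\end{align}
Using Eq.~(\ref{lemma}) for the $u^4$ terms, we find, through total order four
in $u$ and $D$,
\begin{align}
w={}&u-\frac D4u^2+\frac D4u^3,\label{w}\\
\chi={}&\frac D2u+\left[\Big(\frac\lambda2-\frac14\Big)D
-\Big(\frac14+2\gamma\Big)D^2\right]u^2
+\left[\frac12-\frac\lambda2+\frac{\lambda^2}{8}-\frac{\pi^2}{24}+2\gamma\right]Du^3 .
\label{chi}
\end{align}

All poles have canceled. The $u^2$ and $u^3$ terms also vanish at $D=0$, in
agreement with Eq.~(\ref{lemma}). We did not use that relation in computing
them, so this checks every double and simple pole of the three-loop
calculation.

The fixed point lies at $u^*=D-D^2/2+D^3/2+O(D^4)$, where
\begin{align}
u\frac{{\rm d}w}{{\rm d}u}&=D-\frac{D^2}{2}+\frac{5D^4}{8}+O(D^5),\\
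\chi&=\frac{D^2}{2}+\frac{\lambda-1}{2}D^3
+\left(\frac34-\lambda+\frac{\lambda^2}{8}-\frac{\pi^2}{24}\right)D^4+O(D^5).
\end{align}
The constant $\gamma$ has dropped out. Substitution in Eq.~(\ref{exps}) gives
the results (\ref{nu}) and (\ref{z}). Numerically,
\begin{equation}
z=2+D-0.5\,D^2+0.1062\,D^3+0.1167\,D^4+\ldots .
\end{equation}
The first-order terms agree with Ref.~\cite{Foltin}, and the $D^2$ term of $z$
with Ref.~\cite{BDJZ}. The agreement of Eq.~(\ref{nu}) with Ref.~\cite{FG}
tests the finite part of Eq.~(\ref{Kres}) for the kernel $a$.

As $t$ approaches its critical value $t_{\rm c}$ from the flat side, the flow
leaves the fixed point at the length $\xi\propto(t_{\rm c}-t)^{-\nu}$. By
Eq.~(\ref{ren}),
\begin{equation}\label{laws}
\kappa_{\rm R}\propto\xi^{\,2-D-z},\qquad \rho_{\rm R}\propto\xi^{\,z-D-2}.
\end{equation}
Zero-point motion thus softens a tensionless membrane until its rigidity
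vanishes. (The logarithmic stiffening of Ref.~\cite{BKS} is proportional to the
tension.) The mass density vanishes as well, an effect which first appears at
two loops.

\subsection{Tension, Gaussian rigidity, and temperature}\label{stab}

The tension adds $r\int{\rm d}\tau\,A$ to the action. The operator $A$ refers to
a single time, and there is no other nonconstant invariant of its dimension
with which it could mix. It is therefore renormalized as in the static weight
$e^{-A/t}$, where it generates a change of $u-u^*$. At the critical point, $A$
consequently scales as $L^{1/\nu}$, just as for Ising droplets near one
dimension \cite{BW}. The Hausdorff dimension and the eigenvalue of the tension
are then, to all orders,
\begin{equation}
d_{\rm H}=\frac1\nu,\qquad y_r=z+\frac1\nu .
\end{equation}

A microscopic membrane also has a Gaussian rigidity, i.e., a term
$\bar\kappa\int{\rm d}\tau\,{\rm d}^D\sigma\sqrt g\,R$, with $R$ the scalar
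curvature. For $D\neq2$, this spoils the square (\ref{square}). Apart from a
total time derivative, it is the only further invariant of the same dimension
as $H^2$ and $v_\perp^2$. We have seen that these two never generate it. The
mixing matrix is thus triangular, and we need only its diagonal element.

By Reilly's variation formulas \cite{Reilly}, a normal displacement $f$ changes
$\int\sqrt g\,R$ at second order by
\begin{equation}
3\int{\rm d}^D\sigma\sqrt g\,\Big(\frac12Rg^{ij}-R^{ij}\Big)\partial_if\,\partial_jf ,
\end{equation}
plus terms without derivatives of $f$, whose averages converge. A momentum
shell of logarithmic width $\delta$ gives
$\langle\partial_if\partial_jf\rangle=g_{ij}\,u\delta$ at $D=0$. It therefore
multiplies $\bar\kappa$ by $1-3u\delta$. By Eqs.~(\ref{ren}), (\ref{w}), and
(\ref{chi}), it multiplies $\kappa$ by $1-2u\delta$. The ratio
$\bar\kappa/\kappa$ hence has the eigenvalue
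\begin{equation}
y_{\bar\kappa}=-D+O(D^2).
\end{equation}
It is irrelevant. For small $D$, a tensionless membrane with a small Gaussian
rigidity recovers the form (\ref{square}) at its transition, and has the
exponents (\ref{nu}) and (\ref{z}).

Finally, a temperature $T$ confines $\tau$ to an interval $\hbar/k_{\rm B}T$,
and is relevant with eigenvalue $z$. Beyond the thermal length, only the zero
Matsubara mode survives. It is described by the classical model, which has no
flat phase at zero tension for $D\leq2$ \cite{PL}. This agrees with
Ref.~\cite{BK}. The fixed point of Ref.~\cite{BKS} arises from holding $T$ fixed
while rescaling time. Once $T$ is rescaled too, the term linear in $1/\kappa$
drops out of the flow of $T/\kappa$ at $D=2$, and Eq.~(\ref{thermal}) is
recovered.

In place of a critical temperature there is a crossover at
\begin{equation}
T^*\propto|t-t_{\rm c}|^{z\nu},\qquad
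z\nu=\frac2D-\left(\frac34+\frac\lambda2\right)D^2+O(D^3).
\end{equation}
Above $T^*$, the persistence length scales as $T^{-1/z}$. Below $T^*$, on the
flat side and for $D<2$, it scales as $(\kappa_{\rm R}/T)^{1/(2-D)}$, with
$\kappa_{\rm R}$ given by Eq.~(\ref{laws}).

\section{Conclusions}

The ground state of a tensionless quantum membrane is the exponential of minus
its area, in units of $2t$. As a result, its crumpling transition shares the
exponents of a relaxing interface to all orders in $D$. We have calculated them
to four loops, where one loop was known for the membrane and, in the case of
$z$, two loops for the interface. They determine how the rigidity and the mass
density vanish, and how tension and temperature round off the transition.

These are results of renormalized perturbation theory. The ground state
(\ref{gs}) and the stability of the flat phase hold at $D=2$, but the series
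(\ref{nu}) and (\ref{z}) are expansions around $D=0$, and we draw from them no
numerical values for $D=2$. The irrelevance of the Gaussian rigidity is likewise
established only for small $D$. As in Ref.~\cite{Foltin}, tangential flow,
self-avoidance, and changes of topology are left out. If the interface model
describes the Ising transition in $1+D$ dimensions, as proposed in
Refs.~\cite{WZ,BDJZ}, then Eq.~(\ref{z}) also supplies two new orders for the
dynamic exponent of the kinetic Ising model.

\end{document}
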